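\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage{mathrsfs,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\mD}{\mathscr D}
\newcommand{\mH}{\mathscr H}
\newcommand{\bB}{\mathbf B}
\newcommand{\be}{\mathbf e}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\slim}{\operatorname*{s-lim}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Scattering on metric graphs without Floquet theory]
{Scattering on metric graphs without Floquet theory}
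\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Korotyaev and Saburova on scattering
for Schr\"odinger operators with real integrable potentials on periodic metric
graphs. The theorem states that: a) the resolvent difference is trace class and
the wave operators are complete, b) the Fredholm determinant needs no
regularization, c) the boundary values of this determinant give the determinant
of the S-matrix. The only estimate in our proof comes from one integration by
parts on an interval. No direct integral over quasimomenta and no eigenfunctions
are used. The proof therefore applies to every locally finite graph whose edge
lengths are bounded away from zero, and the potential need not be square
integrable.
\end{abstract}

\maketitle

\begin{quotation}
\begin{center}{\bf Table of Contents}\end{center}
\vskip 6pt
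{\footnotesize
\noindent 1. Introduction and main results \hfill \pageref{Sec1}

\noindent 2. Schr\"odinger operators on metric graphs \hfill \pageref{Sec2}

\noindent 3. Eigenfunctions of fiber operators \hfill \pageref{Sec3}

\noindent References \hfill \pageref{Ref}
\par}
\end{quotation}

\section{Introduction and main results}\label{Sec1}

\subsection{Introduction}
Let $H_0$ be the Kirchhoff Laplacian on a metric graph $\cG$, and let $Q$ be a
real potential. We study scattering for the pair $H_0$, $H=H_0+Q$. For general
information on such operators we refer to \cite{BK13}.

Korotyaev and Saburova \cite[Theorem 1.14]{KS20} proved that, if $\cG$ is
periodic and equilateral and $Q\in L^1(\cG)\cap L^2(\cG)$, then trace class
scattering theory applies to this pair, whatever the rank of the period lattice.
They decompose $H_0$ into fiber operators and compute all eigenfunctions of the
fibers. Then they bound these eigenfunctions uniformly, using perturbation
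theory at the band edges and the effective mass estimates of \cite{KS16}.
Summation over the bands gives a Hilbert--Schmidt estimate, and the abstract
theorems of scattering theory finish their proof.

Estimates of this type have also appeared outside scattering theory. The closest
work is that of Lenz, Schubert and Stollmann \cite[Section 4]{LSS08} on
eigenfunction expansions. They showed that $q(H_0+C)^{-1/2}$ is Hilbert--Schmidt
for bounded, continuous, positive weights $q\in L^2(\cG)$, on graphs with edge
lengths bounded below. They obtain an $L^2\to L^\infty$ bound from a Sobolev
inequality and deduce from it that a square integrable kernel exists. That
argument extends to all $q\in L^2(\cG)$, so the Hilbert--Schmidt property in
Lemma \ref{L1} below should be regarded as known. They also proved
self-adjointness of $H_0+Q$ for uniformly locally square integrable $Q$.
Rozenblum and Solomyak \cite{RoS10} obtained Schatten class criteria for the
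Birman--Schwinger operator at zero energy, on graphs whose dimension at infinity
exceeds two. Perturbation determinants on star graphs were studied by Demirel
\cite{D12}.

The contribution of this paper is the following.

\smallskip
{\it
i) We prove the scattering theorem of \cite{KS20} without any spectral analysis
of $H_0$, and without Sobolev or kernel theorems. We write $qf=K_0f+K_1f'$, where
$K_0,K_1$ are explicit integral operators that do not depend on how the edges
are joined.

ii) The same proof removes three hypotheses: periodicity, equality of the edge
lengths and, in the scattering statements, the condition $Q\in L^2(\cG)$.

iii) We show in a few lines that the uniform eigenfunction bound of \cite{KS20},
which is no longer needed for scattering, holds with the constant $\sqrt2$.
}
\smallskip

Like \cite{KS20}, we quote the classical theorems on trace class perturbations.
They are stated in Subsection \ref{Sub22}. No result of \cite{KS20} or
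\cite{KS16} is used.

\subsection{Metric Laplacians}
Let $\cG=(\cV,\cE)$ be a graph with at most countably many edges, in which every
vertex has finite degree. Loops and multiple edges are allowed. Each edge $\be$
is a segment $[0,\ell_\be]$ of finite length, and our only geometric assumption is
\begin{equation}\label{len}
\ell:=\inf_{\be\in\cE}\ell_\be>0 .
\end{equation}
The periodic graphs of \cite{KS20} satisfy it with $\ell_\be=1$ for all $\be$.
The spaces $L^p(\cG)$ are taken with respect to Lebesgue measure on the edges.
We write $\|\cdot\|$ for the norm in $L^2(\cG)$ and for the operator norm.

The Laplacian acts on each edge by $H_0f=-f''$. Its domain $\mD(H_0)$ consists of
the continuous functions $f$ on $\cG$ such that $f,f''\in L^2(\cG)$ and the
outgoing derivatives at every vertex add up to zero. Here derivatives are taken
edge by edge. It is standard (see \cite[Section 1.4]{BK13} or
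\cite[Section 1]{LSS08}) that $H_0$ is the non-negative self-adjoint operator of
the closed form $\|f'\|^2$ on the space
$$
W^1(\cG)=\{f \text{ continuous on }\cG:\ f,f'\in L^2(\cG)\}.
$$
In other words,
\begin{equation}\label{form0}
\mD(H_0^{1/2})=W^1(\cG),\qquad \|H_0^{1/2}f\|=\|f'\|.
\end{equation}
This is all that we need to know about $H_0$.

\subsection{Scattering}
We denote by $\bB_1$ the trace class, by $\bB_2$ the Hilbert--Schmidt class, and
by $\C_+$ the open upper half-plane. For $k\in\C_+$ let
$$
R_0(k)=(H_0-k^2)^{-1},\qquad Y_0(k)=|Q|^{1/2}R_0(k)Q^{1/2},\qquad
Q^{1/2}=|Q|^{1/2}\sign Q .
$$
If $Q$ is unbounded, then $Y_0(k)$ means the closure of this product. We also
write $R(k)=(H-k^2)^{-1}$ whenever $k^2\notin\sigma(H)$. The absolutely
continuous subspace of an operator is $\mH_{ac}(\cdot)$, and $P_{ac}(\cdot)$ is
the projection onto it.

\begin{theorem}\label{T1}
Let $\cG$ satisfy \eqref{len} and let $Q$ be real.

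i) If $Q\in L^2(\cG)$, then $QR_0(k)\in\bB_2$ for every $k\in\C_+$, and $H_0+Q$
is self-adjoint on $\mD(H_0)$.

ii) If $Q\in L^1(\cG)$, then the form
$\mathfrak h[f]=\|f'\|^2+\int_\cG Q|f|^2$ on $W^1(\cG)$ is closed and bounded
below. Its operator $H$ coincides with the operator of item i) when
$Q\in L^1(\cG)\cap L^2(\cG)$. For every $k\in\C_+$ we have $Y_0(k)\in\bB_1$ and,
provided $R(k)$ exists, $R(k)-R_0(k)\in\bB_1$. The function
$$
D(k)=\det\big(I+Y_0(k)\big)
$$
is analytic in $\C_+$.

iii) If $Q\in L^1(\cG)$, then $D$ has a finite non-zero limit $D(k+i0)$ for
almost every $k\in\R$. The wave operators
$$
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}P_{ac}(H_0)
$$
exist and have range $\mH_{ac}(H)$. We have $\sigma_{ac}(H)=\sigma_{ac}(H_0)$,
and $S=W_+^*W_-$ is unitary on $\mH_{ac}(H_0)$. For almost every $k>0$ with
$k^2\in\sigma_{ac}(H_0)$, the S-matrix satisfies
\begin{equation}\label{BK}
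S(k)=I_k-2\pi iA(k),\qquad A(k)\in\bB_1,\qquad
\det S(k)=\frac{\overline{D(k+i0)}}{D(k+i0)}\,.
\end{equation}
\end{theorem}

\begin{remark}
1) The S-matrix is defined as usual. In a direct integral which diagonalizes
$H_0$ on $\mH_{ac}(H_0)$, the operator $S$ acts fiberwise. The operators $S(k)$
and $I_k$ are the fibers of $S$ and of the identity at the energy $k^2$.

2) For periodic equilateral graphs and $Q\in L^1(\cG)\cap L^2(\cG)$ this is the
whole of \cite[Theorem 1.14]{KS20}. We have spelled out two conventions that are
implicit there. First, $R(k)$ does not exist if $k^2$ is a negative eigenvalue of
$H$. Second, $k$ in \eqref{BK} is the positive root of the energy; changing the
sign of $k$ inverts the quotient.
\end{remark}

\subsection{Fiber operators}
Let $\cG_*=(\cV_*,\cE_*)$ be a finite graph with oriented edges of length $1$,
and let $\theta=(\theta_\be)_{\be\in\cE_*}$ be real numbers. Let $H_0(\theta)$
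act in $L^2(\cG_*)$ as $y\mapsto-y''$, subject to two conditions at each vertex
$v$. The first is that the numbers $y_\be(0)$, for $\be$ starting at $v$, and
$e^{-i\theta_\be}y_\be(1)$, for $\be$ ending at $v$, have a common value $y(v)$.
The second is
\begin{equation}\label{qp}
\sum_{\be\text{ starts at }v}y_\be'(0)
=\sum_{\be\text{ ends at }v}e^{-i\theta_\be}y_\be'(1).
\end{equation}
The fiber operators of \cite{KS20} are of this form, with $\theta_\be$ equal to
the inner product of the index of $\be$ and the quasimomentum.

\begin{proposition}\label{P1}
Every eigenfunction $y$ of $H_0(\theta)$ with $\|y\|_{L^2(\cG_*)}=1$ satisfies
$$
\|y\|_{L^\infty(\cG_*)}^2\le
\sum_{\be\in\cE_*}\|y_\be\|_{L^\infty(0,1)}^2\le 2 .
$$
\end{proposition}

\begin{remark}
This gives the uniform bound in \cite[Theorem 1.8]{KS20} with a constant
independent of the graph. The function $\sqrt2\cos2\pi t$ on a single loop shows
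that the constant is optimal. For other bounds on compact graphs that are obtained
edge by edge, see \cite[Section 2]{HM18}.
\end{remark}

Section \ref{Sec2} contains the proof of Theorem \ref{T1}. Proposition \ref{P1}
is proved in Section \ref{Sec3}. The two sections are independent.

\section{Schr\"odinger operators on metric graphs}\label{Sec2}

\subsection{The Hilbert--Schmidt estimate}
For $\kappa\ge1/\ell$ and $k\in\C_+$ we introduce the bounded operators
$$
\Lambda=(H_0+\kappa^2)^{-1/2},\qquad
M(k)=(H_0+\kappa^2)R_0(k)=I+(k^2+\kappa^2)R_0(k),
$$
so that $R_0(k)=\Lambda M(k)\Lambda$. By \eqref{form0}, $\Lambda$ is a bijection
of $L^2(\cG)$ onto $W^1(\cG)$, and
\begin{equation}\label{iso}
\|f'\|^2+\kappa^2\|f\|^2=\|u\|^2\qquad\text{for } f=\Lambda u .
\end{equation}
Hence $\|\Lambda\|\le1/\kappa$, and the operator
$\partial\Lambda:u\mapsto(\Lambda u)'$ has norm at most $1$.

\begin{lemma}\label{L1}
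If $q\in L^2(\cG)$, then $q\Lambda\in\bB_2$ and
$\|q\Lambda\|_{\bB_2}\le3\kappa^{-1/2}\|q\|$.
\end{lemma}

\noindent{\bf Proof.}
Since $\kappa\ell_\be\ge1$, we can cut every edge into intervals whose lengths lie
between $1/\kappa$ and $2/\kappa$. Let $\omega=(a,a+h)$ be one of them. For
$f\in W^1(\cG)$ and $t\in\omega$, integration by parts gives the classical
Montgomery identity
\begin{equation}\label{rep}
f(t)=\frac1h\int_\omega f(s)\,ds
+\int_\omega\Big(\frac{s-a}{h}-\mathbf 1_{\{s>t\}}\Big)f'(s)\,ds .
\end{equation}
The expression in parentheses has modulus at most $1$. Multiplying \eqref{rep} by
$q(t)$, we get $qf=K_0f+K_1f'$ on $\cG$. Here $K_0$ and $K_1$ are integral
operators whose kernels vanish outside the squares $\omega\times\omega$. On such a
square the kernels are bounded by $|q(t)|/h$ and $|q(t)|$, respectively.
Integrating their squares and summing over $\omega$, we obtain
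$$
\|K_0\|_{\bB_2}^2\le\kappa\|q\|^2,\qquad
\|K_1\|_{\bB_2}^2\le2\kappa^{-1}\|q\|^2 .
$$
Thus $q\Lambda=K_0\Lambda+K_1\,\partial\Lambda$ is defined on all of $L^2(\cG)$,
and its Hilbert--Schmidt norm is at most $(1+\sqrt2)\kappa^{-1/2}\|q\|$. \qed

\subsection{Classical facts}\label{Sub22}
We use the elementary properties of the Fredholm determinant \cite[Chapter 3]{S05}.
It is multiplicative, it is analytic along $\bB_1$-valued analytic functions, and
passing to the adjoint conjugates it. Also, $\det(I+AB)=\det(I+BA)$ if $A,B$ are
bounded and $AB,BA\in\bB_1$.

Let $F_0,F$ be bounded self-adjoint operators in a separable Hilbert space with
$F-F_0\in\bB_1$. Their perturbation determinant is
$$
\Phi(\mu)=\det\big(I+(F-F_0)(F_0-\mu)^{-1}\big),\qquad\mu\in\C_+ .
$$
We need the following three results.

\smallskip
(A) \emph{The Kato--Rosenblum theorem and the invariance principle}
\cite[Theorems XI.8, XI.11]{RS79}. The wave operators $W_\pm(F,F_0)$ exist and
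have range $\mH_{ac}(F)$. Suppose that $F_0,F\le0$ are injective and that
$\psi\in C^2(-\infty,0)$ is real with $\psi'>0$. Then the wave operators
$W_\pm(\psi(F),\psi(F_0))$ exist and equal $W_\pm(F,F_0)$.

\smallskip
(B) \emph{Krein's representation} \cite[Sections 1.2, 8.2]{Y92}. There is a real
function $\xi\in L^1(\R)$ such that
$\Phi(\mu)=\exp\int_\R\xi(t)(t-\mu)^{-1}dt$. By the boundary properties of Cauchy
integrals, $\Phi$ has a finite non-zero non-tangential limit $\Phi(t+i0)$, with
argument $\pi\xi(t)$, for almost every $t\in\R$.

\smallskip
(C) \emph{The Birman--Krein theorem} \cite{BK62}, \cite[Section 8.4]{Y92}. For
almost every $t$, the S-matrix $S(t;F,F_0)$ differs from the identity by a trace
class operator, and
$$
\det S(t;F,F_0)=e^{-2\pi i\xi(t)}=\overline{\Phi(t+i0)}\big/\Phi(t+i0).
$$
The determinant in a zero-dimensional fiber is understood to be $1$.

\subsection{Proof of the scattering theorem}
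Given Lemma \ref{L1}, no further estimates are required. The use of the
symmetrized perturbation $T$ below, and the passage from operators to their
resolvents, are standard devices; see \cite{BK62}, \cite{Y92} and \cite{GZ12}.

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
\emph{i}) By Lemma \ref{L1}, $QR_0(k)=(Q\Lambda)M(k)\Lambda\in\bB_2$. Moreover,
$\|QR_0(i\kappa)\|=\|Q\Lambda^2\|\le3\kappa^{-3/2}\|Q\|<1$ for large $\kappa$.
Thus $Q$ has $H_0$-bound less than $1$, and the Kato--Rellich theorem gives
self-adjointness on $\mD(H_0)$.

\smallskip
\emph{ii}) Fix $\kappa\ge1/\ell$ with $\kappa>9\|Q\|_{L^1(\cG)}$, and put
$$
X=|Q|^{1/2}\Lambda,\qquad J=\sign Q,\qquad T=X^*JX .
$$
Lemma \ref{L1} with $q=|Q|^{1/2}$ gives $\|X\|_{\bB_2}<1$. Hence $T$ is a
self-adjoint trace class operator with $\|T\|<1$. By \eqref{iso},
$$
\mathfrak h[f]+\kappa^2\|f\|^2=\big((I+T)u,u\big)\qquad\text{for } f=\Lambda u .
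$$
The right-hand side is comparable to $\|u\|^2$, so $\mathfrak h$ is closed and
bounded below. The equation $(H+\kappa^2)\Lambda u=g$ means that
$((I+T)u,w)=(g,\Lambda w)$ for all $w\in L^2(\cG)$, that is,
$(I+T)u=\Lambda g$. Consequently,
\begin{equation}\label{res}
R(i\kappa)=\Lambda(I+T)^{-1}\Lambda,\qquad
R_0(i\kappa)-R(i\kappa)=\Lambda(I+T)^{-1}T\Lambda\in\bB_1 .
\end{equation}
The trace class property extends to every $k\in\C_+$ with $k^2\notin\sigma(H)$ by
the resolvent identity
$$
R(k)-R_0(k)=\big(I+(k^2+\kappa^2)R(k)\big)\big(R(i\kappa)-R_0(i\kappa)\big)M(k).
$$
If also $Q\in L^2(\cG)$, then the self-adjoint operator of item \emph{i}) is a
restriction of $H$, and therefore equals $H$.

Since $R_0(k)=\Lambda M(k)\Lambda$ and $X^*$ extends $\Lambda|Q|^{1/2}$, we have
$Y_0(k)=XM(k)X^*J$. As $X\in\bB_2$, this is a $\bB_1$-valued analytic function on
$\C_+$. Thus $D$ is analytic, and
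\begin{equation}\label{det}
D(k)=\det\big(I+TM(k)\big),\qquad k\in\C_+ .
\end{equation}

\emph{iii}) Put $F_0=-R_0(i\kappa)$ and $F=-R(i\kappa)$. By \eqref{res}, these
operators are non-positive and injective, and $F-F_0\in\bB_1$. We have
$H_0=\psi(F_0)$ and $H=\psi(F)$, where $\psi(t)=-1/t-\kappa^2$. The function
$\psi$ is an increasing diffeomorphism of $(-\infty,0)$ onto $(-\kappa^2,\infty)$,
so it does not change absolutely continuous subspaces. By (A), the operators
$W_\pm$ exist, equal $W_\pm(F,F_0)$, and have range $\mH_{ac}(H)$. They are
isometric on $\mH_{ac}(H_0)$ and intertwine $H_0$ with $H$. Hence
$\sigma_{ac}(H)=\sigma_{ac}(H_0)$ and $S$ is unitary.

The two pairs have the same scattering operator, and the substitution
$k^2=\psi(t)$ turns a direct integral for $F_0$ into one for $H_0$. Thus, up to
unitary equivalence and for almost every $k>0$,
\begin{equation}\label{SS}
S(k)=S\big(\mu(k);F,F_0\big),\qquad\text{where}\quad\mu(k)=-(k^2+\kappa^2)^{-1}.
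\end{equation}

We now compare $D$ with $\Phi$. Let $k\in\C_+$ and $\Re k>0$, so that
$\mu=\mu(k)\in\C_+$. The spectral theorem gives
$$
\Lambda(F_0-\mu)^{-1}\Lambda=(k^2+\kappa^2)R_0(k)=M(k)-I .
$$
Insert $F-F_0=\Lambda(I+T)^{-1}T\Lambda$ into the definition of $\Phi$ and move
the first factor $\Lambda$ to the end. Using \eqref{det}, we obtain
\begin{equation}\label{DPhi}
\Phi\big(\mu(k)\big)=\det\Big(I+(I+T)^{-1}T\big(M(k)-I\big)\Big)
=\frac{\det\big(I+TM(k)\big)}{\det(I+T)}=\frac{D(k)}{\det(I+T)}\,.
\end{equation}
The constant $\det(I+T)$ is positive, because $T=T^*$ and $\|T\|<1$.

For $k>0$ we have $\mu'(k)>0$. Hence $\mu$ preserves null sets on $(0,\infty)$ in
both directions, and
$\mu(k+i\varepsilon)=\mu(k)+i\varepsilon\mu'(k)+O(\varepsilon^2)$ approaches
$\mu(k)$ non-tangentially as $\varepsilon\downarrow0$. By (B) and \eqref{DPhi},
the limit
$$
D(k+i0)=\det(I+T)\,\Phi\big(\mu(k)+i0\big)
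$$
exists and is finite and non-zero for almost every $k>0$. The same holds for almost
every $k<0$, since $M(-\bar k)=M(k)^*$ and \eqref{det} give
$D(-\bar k)=\overline{D(k)}$. Finally, (C) and \eqref{SS} yield \eqref{BK} with
$A(k)=(2\pi i)^{-1}(I_k-S(k))$, because the positive constant $\det(I+T)$ cancels
in the quotient. \qed

\section{Eigenfunctions of fiber operators}\label{Sec3}

The proof uses the classical fact that the Pr\"ufer amplitude of a solution of
$-y''=Ey$ is constant.

\medskip
\noindent{\bf Proof of Proposition \ref{P1}.}
Let $H_0(\theta)y=Ey$ and $\|y\|_{L^2(\cG_*)}=1$. We integrate $-y''\bar y$ by
parts on each edge. The boundary terms at a vertex $v$ add up to $\overline{y(v)}$
times the difference of the two sides of \eqref{qp}, so they vanish. Thus
$\|y'\|_{L^2(\cG_*)}^2=E$.

If $E=0$, then each $y_\be$ is constant and
$\sum_\be\|y_\be\|^2_{L^\infty(0,1)}=1$. If $E>0$, then the function
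$c_\be=|y_\be|^2+E^{-1}|y_\be'|^2$ has zero derivative on $[0,1]$. Therefore
$$
\sum_{\be\in\cE_*}\|y_\be\|_{L^\infty(0,1)}^2\le\sum_{\be\in\cE_*}c_\be
=\|y\|_{L^2(\cG_*)}^2+E^{-1}\|y'\|_{L^2(\cG_*)}^2=2 .
$$
This proves the proposition. \qed

\end{document}
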